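\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\sI}{\mathcal I}
\newcommand{\sP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\heta}{\widehat\eta_s}
\newcommand{\bsp}{\beta_{\mathrm{sp}}}
\newcommand{\Nb}{N_n^{\mathrm{bin}}}
\newcommand{\wto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{\P}}

\title{Conditioning on the front:\\ A short proof of the limit laws for
non-Pareto points in growing dimension}
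\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the phase diagram found by Bhattacharjee,
Ilienko, Jin and Molchanov for the number of non-Pareto points in a
cube whose dimension grows logarithmically with the sample size. It
covers the two Gaussian regimes, the stable regime, the Poisson limit
and all critical windows, for both Poisson and binomial samples.

Given the Pareto front of a Poisson sample, the count is exactly
Poisson, with mean proportional to the dominated volume. This accounts
for the return to Gaussianity and for the independence of the stable
and Gaussian components. The volume itself is compared with a sum over
the sample by an elementary second-moment identity. Neither martingales
nor chaos expansions are needed.
\end{abstract}

\section{Introduction}

Order $\R^d$ coordinatewise. The minimal elements of a finite set are
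its Pareto points and form its Pareto front; the remaining elements are
non-Pareto. We consider the number $N_s$ of non-Pareto points of a
Poisson process of intensity $s$ on $Q_d=[0,1]^d$, and the
corresponding number $\Nb$ for $n$ independent uniform points. The
dimension grows so that $d/\log s$, respectively $d/\log n$, has a
finite limit $\beta$.

For fixed $d$, the subject begins with Barndorff-Nielsen and
Sobel~\cite{BS}, and the fluctuations are Gaussian when $d\ge2$; see
\cite{BDHT,BM}. In growing dimension, Ilienko and Jin~\cite{IJ}
obtained a Poisson limit at $\bsp=2/\log2$, where non-Pareto points
disappear. Bhattacharjee, Ilienko, Jin and Molchanov~\cite{BIJM} then
determined the fluctuations below this threshold. They are Gaussian up
to $\beta_L\approx2.315$, stable from there to $\beta_c\approx2.462$,
and Gaussian again afterwards. At $\beta_c$ the limit can be the sum of
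independent stable and Gaussian variables.

The proof in \cite{BIJM}, which is the only one we know of, writes
$N_s$ as a martingale plus its compensator and expands the compensator
in Wiener--It\^o chaoses. The lower Gaussian regime is treated in four
pieces, separated by $\beta_0\approx0.305$, $88/57$ and $12/7$. The
higher regimes require two kernel-replacement lemmas and a joint limit
theorem for predictable and deterministic Poisson integrals. We prove
the same theorems using three observations.

First, let $A_s$ be $s$ times the volume of the region dominated by the
sample. Given the Pareto front, $N_s$ is Poisson with mean $A_s$. Hence
a limit law for $A_s$ passes to $N_s$ with an independent Gaussian term
added. This replaces all the martingale arguments. It also makes it
unnecessary, for a Poisson sample with $\beta<\beta_L$, to decide which
of the two terms is larger. Second, a single entropy inequality on
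$[0,1]$ gives Lyapunov's condition on the whole interval $(0,\beta_L)$.
Third, for every $\beta\ge\beta_L$, the centered variable $A_s$ differs
from an explicit sum of independent products by $o(\sqrt{\E N_s})$ in
$L^2$. This error is smaller than the conditional Poisson noise, so one
estimate serves all remaining regimes.

The conditional Poisson law is not new. It is a case of the strong
Markov property of stopping sets \cite{Z}, used for convex hulls by
Baldin and Rei\ss~\cite{BR} and developed for general hulls by Last and
Molchanov~\cite{LM1,LM2}, whose examples include the Pareto front. It is
not used in \cite{BIJM}. Our proof of it goes through factorial moments,
in the spirit of the Efron--Buchta identities \cite{Bu}. From
\cite{BIJM} we take the statements, the kernels $f_s$ and $sv$, the
tilting argument for the variance, the computations with Gamma
densities, and the plan of de-Poissonizing both counts. The entropy
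inequality was suggested by the shift of the tilting parameter in
\cite[Lemma~6.3]{BIJM}. Gaussian and stable limits for sums of
independent products are well known \cite{CM,K}, and Lyapunov's
condition with an exponent close to $2$ is used for such sums in
\cite{K}. No result of these papers is assumed below.

Section~\ref{sec:main} states the results for the Poisson model, and
Section~\ref{sec:cond} contains the identities on which the proof
rests. The ranges $\beta<\beta_L$ and $\beta\ge\beta_L$ are treated in
Sections~\ref{sec:low} and~\ref{sec:high}. The binomial model is the
subject of Section~\ref{sec:bin}.

\section{The Poisson model: notation and main results}
\label{sec:main}

Let $\eta_s$ be a Poisson process of intensity $s$ on $Q_d$, where
$d=d_s\in\mathbb N$ and
\[
  d_s/\log s\to\beta\in[0,\infty)\qquad\text{as }s\to\infty .
\]
All statements and proofs also apply when $s\to\infty$ along a
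sequence. We write $|x|=x_1\cdots x_d$, denote the coordinatewise
minimum by $x\wedge y$, and let $[x,y]$ be the box with corners
$x\le y$. Integrals with no stated domain are over $Q_d$ or $Q_d^2$.
Constants $C$ do not depend on $s$. Throughout, $G$ is a standard
normal variable, independent of any variable to which it is added, and
\[
  \phi(u)=e^{iu}-1-iu,\qquad u\in\R .
\]

The function $\sI(u)=u-1-\log u$ decreases from $\infty$ to $0$ on
$(0,1]$. For $\beta>0$, define $r_\beta\in(0,1)$ by
$\sI(r_\beta)=1/\beta$, and let $\alpha_\beta=1/r_\beta-1$. The
thresholds $\beta_L<\beta_c<\beta_1<\bsp$ are given by
\[
  \frac1{\beta_L}=\sI\Bigl(\frac13\Bigr)=\log3-\frac23,\qquad
  \frac1{\beta_c}=\sI\Bigl(\frac{\log2}2\Bigr),\qquad
  \frac1{\beta_1}=\log\frac32,\qquad
  \frac1{\bsp}=\frac{\log2}2 .
\]
The three theorems below together are Theorems~2.1--2.6 of \cite{BIJM}.
The first concerns the lower Gaussian regime and its boundary. Let
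$\Phi$ be the distribution function of $G$, and put
$\vartheta_s=3(d-\beta_L\log s)/(2\beta_L\sqrt d)$.

\begin{theorem}\label{thm:low}
The variable $(N_s-\E N_s)/\sqrt{\Var N_s}$ converges in distribution
\begin{enumerate}
\item to $N(0,1)$ if $0\le\beta<\beta_L$;
\item to $N(0,\Phi(-\vartheta))$ if $\beta=\beta_L$ and
$\vartheta_s\to\vartheta\in[-\infty,\infty]$.
\end{enumerate}
\end{theorem}

For $\alpha\in(1,2)$, let $Z_\alpha$ be the stable variable with
\[
  \log\E e^{i\theta Z_\alpha}
  =\int_0^\infty\phi(\theta u)\,\alpha u^{-1-\alpha}\dd u .
\]
Since $\sI(1/2)<1/\bsp$, we have $\alpha_\beta\in(1,2)$ for
$\beta\in(\beta_L,\bsp]$. Let $\Gamma_d$ be a sum of $d$ independent
standard exponential variables. Define $t_s^\star$ by
$\P\{\Gamma_d\le t_s^\star\}=1/s$, and put $b_s=se^{-t_s^\star}$. With
$r_c=r_{\beta_c}=(\log2)/2$ and $\alpha_c=\alpha_{\beta_c}$, the window
at $\beta_c$ is centered at
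\[
  d_s^\star=\beta_c\log s
  -\beta_c\log\bigl((1-r_c)\sqrt{2\pi\beta_c\log s}\,\bigr).
\]

\begin{theorem}\label{thm:stable}~
\begin{enumerate}
\item If $\beta_L<\beta<\beta_c$, or if $\beta=\beta_c$ and
$d_s-d_s^\star\to-\infty$, then
\[
  (N_s-\E N_s)/b_s\wto Z_{\alpha_\beta}.
\]
\item If $d_s-d_s^\star\to x\in\R$ along a sequence, then along it
\[
  (N_s-\E N_s)/b_s\wto Z_{\alpha_c}+e^{x/(\alpha_c\beta_c)}G .
\]
\item If $\beta=\beta_c$ and $d_s-d_s^\star\to+\infty$, then
$(N_s-\E N_s)/\sqrt{\E N_s}\wto N(0,1)$.
\end{enumerate}
\end{theorem}

The remaining regimes are described using $\ell_s=d_s-\bsp\log s$.

\begin{theorem}\label{thm:high}~
\begin{enumerate}
\item If $\beta_c<\beta<\bsp$, or if $\beta=\bsp$ and
$\ell_s\to-\infty$, then
\[
  (N_s-\E N_s)/\sqrt{\E N_s}\wto N(0,1).
\]
Here $\Var N_s\sim\E N_s$ if $\beta>\beta_1$, and
$\E N_s=o(\Var N_s)$ if $\beta<\beta_1$. Normalizing by
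$\sqrt{\Var N_s}$ thus gives the limit $N(0,1)$ in the first case and
$0$ in the second.
\item If $\ell_s\to x\in\R$ along a sequence, then
$N_s\wto\operatorname{Poisson}(2^{-x})$ along it.
\item If $\ell_s\to+\infty$, then $N_s\pto0$.
\end{enumerate}
\end{theorem}

\section{Conditioning on the front and a variance identity}
\label{sec:cond}

Let $\sP_s$ be the Pareto front of $\eta_s$, and let $K_s$ be its
cardinality. The dominated region and its scaled volume,
\[
  D_s=\bigcup_{z\in\eta_s}[z,1]=\bigcup_{z\in\sP_s}[z,1],
  \qquad A_s=s\operatorname{vol}(D_s),
\]
are functions of $\sP_s$. We use the multivariate Mecke formula
\cite[Theorem~4.4]{LP}: for measurable $F\ge0$, with the sum running
over $k$-tuples of distinct points,
\[
  \E\sum_{x_1,\dots,x_k\in\eta_s}^{\ne}F(x_1,\dots,x_k,\eta_s)
  =s^k\int_{Q_d^k}
  \E F\bigl(x_1,\dots,x_k,\eta_s\cup\{x_1,\dots,x_k\}\bigr)
  \dd x_1\cdots\dd x_k .
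\]

\begin{lemma}\label{lem:cond}
Given $\sP_s$, the variable $N_s$ is Poisson with mean $A_s$.
\end{lemma}

\begin{proof}
Add $k$ distinct new points $x_1,\dots,x_k$ to $\eta_s$. If all of them
are non-Pareto in the enlarged set, each lies above a minimal element,
which must belong to $\eta_s$; so all of them lie in $D_s$. Conversely,
if all of them lie in $D_s$, then they are non-Pareto and the front is
unchanged. For measurable $F\ge0$, the Mecke formula therefore gives
\[
  \E\bigl[N_s(N_s-1)\cdots(N_s-k+1)\,F(\sP_s)\bigr]
  =\E\bigl[A_s^k\,F(\sP_s)\bigr].
\]
Thus the conditional factorial moments of $N_s$ are $A_s^k$, $k\ge1$,
and they determine the Poisson law.
\end{proof}

Since $\P\{x\notin D_s\}=e^{-s|x|}$, it follows that
\begin{equation}\label{eq:meanvar}
  \E N_s=\E A_s=s\int(1-e^{-s|x|})\dd x,\qquad
  \Var N_s=\E N_s+\Var A_s .
\end{equation}
The next statement reduces the Gaussian and stable limits to the study
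of $A_s$.

\begin{proposition}\label{prop:transfer}
Suppose that $a_s\to\infty$, $(A_s-\E A_s)/a_s\wto Y$ and
$\sqrt{\E N_s}/a_s\to c\in[0,\infty)$. Then
$(N_s-\E N_s)/a_s\wto Y+cG$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cond},
\[
  \E e^{i\theta(N_s-\E N_s)/a_s}
  =\E\exp\Bigl\{i\theta\,\frac{A_s-\E A_s}{a_s}
  +A_s\,\phi\Bigl(\frac\theta{a_s}\Bigr)\Bigr\}.
\]
The assumptions give $A_s/a_s^2\pto c^2$, so
$A_s\phi(\theta/a_s)\pto-c^2\theta^2/2$. As
$\operatorname{Re}\phi\le0$, the exponential is bounded, and its
expectation tends to $e^{-c^2\theta^2/2}\,\E e^{i\theta Y}$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $m_s=s^22^{-d}$. Then $\E N_s\le m_s$, and $\E N_s\sim m_s$ if
$\beta>2$. Moreover, $\E N_s\to\infty$ if $\beta<\bsp$.
\end{lemma}

\begin{proof}
By \eqref{eq:meanvar}, $\E N_s=m_s\,\E\psi(s|X|)$, where
$\psi(u)=(1-e^{-u})/u\le1$ and $X$ has independent coordinates with
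density $2x$. Since $\E\log X_1=-1/2$, the law of large numbers gives
$s|X|\pto0$ for $\beta>2$. This proves all claims except the last one
for $\beta\le2$. In that case, replace $d$ by
$\lceil\frac52\log s\rceil$; by \eqref{eq:meanvar}, raising the
dimension can only decrease $\E N_s$.
\end{proof}

For bounded $h$, write $\heta(h)=\sum_{z\in\eta_s}h(z)-s\int h\dd z$.
This is a centered compound Poisson variable, so that
\begin{equation}\label{eq:chf}
  \Var\heta(h)=s\int h^2\dd z,\qquad
  \E e^{i\theta\heta(h)}=\exp\Bigl\{s\int\phi(\theta h)\dd z\Bigr\}.
\end{equation}
To approximate $A_s$ by such sums, put
\begin{gather*}
  f_s(z)=s\int_{[z,1]}e^{-s|x|}\dd x,\qquad
  \sigma_s^2=s\int f_s^2\dd z
  =s^3\iint|x\wedge y|\,e^{-s|x|-s|y|}\dd x\dd y,\\
  R_s=s^2\iint e^{-s|x|-s|y|}
  \bigl(e^{s|x\wedge y|}-1-s|x\wedge y|\bigr)\dd x\dd y .
\end{gather*}
The inequalities $e^u-1-u\le ue^u\min\{1,u\}$ for $u\ge0$ and
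$2|x\wedge y|\le|x|+|y|$ give
\begin{equation}\label{eq:R}
  R_s\le s^3\iint|x\wedge y|\min\{1,s|x\wedge y|\}\,
  e^{-s(|x|+|y|)/2}\dd x\dd y .
\end{equation}

\begin{lemma}\label{lem:L2}
We have $\Var A_s=\sigma_s^2+R_s$ and, for every bounded $h$,
\[
  \E\bigl(A_s-\E A_s-\heta(h)\bigr)^2=R_s+s\int(f_s-h)^2\dd z .
\]
\end{lemma}

\begin{proof}
Write $s-A_s=s\int\one\{x\notin D_s\}\dd x$, and note that
$x\notin D_s$ means that $\eta_s$ has no point in $[0,x]$. Hence
$\P\{x,y\notin D_s\}=e^{-s|x|-s|y|+s|x\wedge y|}$, which gives the
formula for $\Var A_s$. Independence on disjoint sets also gives
$\E[\one\{x\notin D_s\}\heta(h)]=-se^{-s|x|}\int_{[0,x]}h\dd z$.
Integrating over $x$, we obtain $\E[A_s\heta(h)]=s\int f_sh\dd z$. Now
expand the square.
\end{proof}

The Gaussian limits for $A_s$ come from the following form of
Lindeberg's criterion.

\begin{lemma}\label{lem:lind}
Let $h_s\ge0$ be bounded, with $\tau_s^2=s\int h_s^2\dd z>0$. Let
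$W_s=h_s(\xi_s)/\tau_s$, where $\xi_s$ has density $sh_s^2/\tau_s^2$.
If $W_s$ converges in distribution on $[0,\infty]$ to a variable equal
to $0$ with probability $p$ and to $\infty$ otherwise, then
$\heta(h_s)/\tau_s\wto N(0,p)$.
\end{lemma}

\begin{proof}
By \eqref{eq:chf}, the characteristic exponent of $\heta(h_s)/\tau_s$
is $\E[\phi(\theta W_s)/W_s^2]$. The function $\phi(\theta w)/w^2$
extends continuously to $[0,\infty]$, with values $-\theta^2/2$ at $0$
and $0$ at $\infty$.
\end{proof}

\section{The Gaussian regime
\texorpdfstring{$0\le\beta<\beta_L$}{below beta L}}
\label{sec:low}

In this section we prove Theorem~\ref{thm:low}(i). The bound
$e^{-u}\le Cu^{-t}$, valid for every $t\ge0$, turns the integrals
defining $f_s$, $\sigma_s^2$ and the bound \eqref{eq:R} into integrals
against product measures. We first study one factor.

\subsection{An entropy inequality}

Let $g_t(z)=\int_z^1x^{-t}\dd x$ for $z\in(0,1)$. For $k\ge1$ and real
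$t<1+1/k$, successive integration over $0<z<x_1<\dots<x_k<1$ gives
\begin{equation}\label{eq:Mk}
  M_k(t)=\int_0^1g_t(z)^k\dd z=\frac{k!}{\prod_{j=1}^k(j+1-jt)} .
\end{equation}
Write $M=M_2$. For $t\in[0,3/2)$, let $\E_t$ refer to a triple
$(U,X,Y)\in Q_d^3$ whose coordinates $(U_i,X_i,Y_i)$ are independent,
with density
\[
  M(t)^{-1}(xy)^{-t}\,\one\{z\le x\wedge y\},\qquad(z,x,y)\in(0,1)^3 .
\]
Then $(X,Y)$ has density $M(t)^{-d}|x\wedge y|\,(|x||y|)^{-t}$, and
$U_1$ has density $\pi_t=g_t^2/M(t)$. Since $g_t(z)\le Cz^{-\gamma}$ for
some $\gamma<1/2$, we have $\E_t\pi_t(U_1)^\delta<\infty$ for small
$\delta>0$. Put
\[
  \mu(t)=-\E_t\log X_1=\frac{M'(t)}{2M(t)}
  =\frac1{4-2t}+\frac1{3-2t},
  \qquad H(t)=\E_t\log\pi_t(U_1).
\]

\begin{lemma}\label{lem:entropy}
We have $H(0)=1/\beta_L$, and $H(t)<\mu(t)$ for all $t\in[0,3/2)$.
\end{lemma}

\begin{proof}
Since $\pi_0(z)=3(1-z)^2$, integration gives $H(0)=\log3-2/3$. With
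$\lambda=3/2-t>0$, formula \eqref{eq:Mk} reads
\begin{align*}
  M(t)^{-2}&=\lambda^2(\lambda+\tfrac12)^2
  =\lambda\bigl(\lambda^3+\lambda^2+\tfrac14\lambda\bigr),\\
  M_4(t-\tfrac14)^{-1}
  &=\lambda(\lambda+\tfrac1{12})(\lambda+\tfrac14)(\lambda+\tfrac34)
  =\lambda\bigl(\lambda^3+\tfrac{13}{12}\lambda^2
  +\tfrac{13}{48}\lambda+\tfrac1{64}\bigr).
\end{align*}
Comparing coefficients, we see that $M_4(t-\frac14)<M(t)^2$. Given
$U_1=z$, the density of $X_1$ is $x^{-t}/g_t(z)$ on $[z,1]$. Hence
$V=\E_t[X_1^{1/4}\mid U_1]$ equals $g_{t-1/4}(U_1)/g_t(U_1)$. Two
applications of Jensen's inequality give
\[
  H(t)-\mu(t)\le\E_t\log\bigl(\pi_t(U_1)V^4\bigr)
  \le\log\E_t\bigl[\pi_t(U_1)V^4\bigr]
  =\log\frac{M_4(t-\frac14)}{M(t)^2}<0 .\qedhere
\]
\end{proof}

\subsection{The limit law of the dominated volume}

The function $\mu$ increases continuously from $7/12$ to $\infty$. For
$\beta>0$, let $t=t_\beta$ be the least number in $[0,3/2)$ with
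$\beta\mu(t)\ge1$. Thus $t=0$ if $\beta\ge12/7$, and $\beta\mu(t)=1$
otherwise. Put
\[
  B_s=s^{3-2t}M(t)^d .
\]
We shall twice use the elementary fact that, if $V>0$,
$\E|\log V|<\infty$ and $\E V^\delta<\infty$ for some $\delta>0$, then
\begin{equation}\label{eq:small}
  \delta^{-1}\log\E V^\delta\to\E\log V\qquad\text{as }\delta\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:sigma}
If $\beta>0$, then $\sigma_s^2\ge s^{o(1)}B_s$ and $R_s=o(\sigma_s^2)$.
\end{lemma}

\begin{proof}
For $u\in(t,3/2)$,
\[
  \sigma_s^2=s^3M(u)^d\,
  \E_u\bigl[(|X||Y|)^ue^{-s|X|-s|Y|}\bigr].
\]
By the law of large numbers, both $\log|X|/\log s$ and
$\log|Y|/\log s$ converge in probability to $-\beta\mu(u)<-1$. In
particular, $e^{-s|X|-s|Y|}$ tends to $1$ in probability. Therefore
\[
  \liminf\frac{\log\sigma_s^2}{\log s}
  \ge3+\beta\log M(u)-2u\beta\mu(u).
\]
Letting $u\downarrow t$ and using $t\beta\mu(t)=t$ proves the first
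claim. By \eqref{eq:R} and $e^{-w/2}\le Cw^{-t}$, for $\delta\in(0,1]$
we have
\[
  R_s\le CB_s\,\E_t\min\{1,s|X\wedge Y|\}
  \le CB_s\,s^\delta\bigl(\E_t(X_1\wedge Y_1)^\delta\bigr)^d .
\]
Since $\E_t\log(X_1\wedge Y_1)<-\mu(t)\le-1/\beta$, it follows from
\eqref{eq:small} with small $\delta$ that $R_s\le B_ss^{-\eps}$ for
some $\eps>0$ and all large $s$.
\end{proof}

\begin{proposition}\label{prop:clt}
If $0<\beta<\beta_L$, then $\Var A_s\sim\sigma_s^2$ and
$(A_s-\E A_s)/\sigma_s\wto N(0,1)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:L2} and~\ref{lem:sigma}, it suffices to prove
$\heta(f_s)/\sigma_s\wto N(0,1)$. The bound $e^{-w}\le Cw^{-t}$ gives
$f_s(z)\le Cs^{1-t}\prod_ig_t(z_i)$, so that
$sf_s(z)^2\le CB_s\prod_i\pi_t(z_i)$. For $W_s$ as in
Lemma~\ref{lem:lind} with $h_s=f_s$, Lemma~\ref{lem:sigma} yields
\[
  \E W_s^{2\delta}
  =s^{-\delta}\int\Bigl(\frac{sf_s^2}{\sigma_s^2}\Bigr)^{1+\delta}\dd z
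  \le s^{-\delta+o(1)}\bigl(\E_t\pi_t(U_1)^\delta\bigr)^d .
\]
By \eqref{eq:small}, this tends to $0$ for small $\delta$, provided that
$\beta H(t)<1$. Lemma~\ref{lem:entropy} gives this inequality:
$\beta H(t)=\beta/\beta_L$ if $t=0$, and $\beta H(t)<\beta\mu(t)=1$ if
$t>0$. So Lemma~\ref{lem:lind} applies with $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}\textup{(i)}]
Put $a_s=\sqrt{\Var N_s}$, which tends to infinity by
\eqref{eq:meanvar} and Lemma~\ref{lem:mean}. It is enough to argue
along sequences on which $\sqrt{\E N_s}/a_s$ has a limit $c\in[0,1]$.
If $\beta>0$, then \eqref{eq:meanvar} and Proposition~\ref{prop:clt}
give $(A_s-\E A_s)/a_s\wto N(0,1-c^2)$, and
Proposition~\ref{prop:transfer} gives the limit $N(0,1)$.

If $\beta=0$, the bounds $e^{-w}\le w^{-1/2}$ and
$e^{-w/2}\le Cw^{-5/4}$, with \eqref{eq:R}, give
\[
  s-\E N_s\le s^{1/2}2^d=o(s),\qquad
  \Var A_s=\sigma_s^2+R_s\le Cs^{1/2}M(5/4)^d=o(s).
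\]
Hence Proposition~\ref{prop:transfer} applies with $Y=0$ and $c=1$.
\end{proof}

\section{The boundary, stable and upper regimes
\texorpdfstring{$\beta\ge\beta_L$}{above beta L}}
\label{sec:high}

\subsection{Reduction to a sum of products}

Let $v(z)=\prod_i(1-z_i)$ be the volume of $[z,1]$, and put
\[
  S_s=\heta(sv),\qquad\overline\sigma_s^2=\Var S_s=s^33^{-d}.
\]
Thus $S_s$ is what $A_s-\E A_s$ would be if overlaps of the boxes
$[z,1]$, $z\in\eta_s$, were ignored. Note that
\begin{equation}\label{eq:ratio}
  \overline\sigma_s^2/m_s=s^{1-\beta/\beta_1+o(1)} .
\end{equation}

\begin{lemma}\label{lem:S}
If $\beta\ge\beta_L$, then $\E(A_s-\E A_s-S_s)^2=o(m_s)$. In
particular,
\[
  \Var A_s=\overline\sigma_s^2+o(\overline\sigma_s^2+m_s),
  \qquad\Var N_s\sim\overline\sigma_s^2+m_s .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $R_s\le s^4\iint|x\wedge y|^2\dd x\dd y=s^46^{-d}$.
Also
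\[
  0\le sv(z)-f_s(z)\le s^2\int_{[z,1]}|x|\dd x
  =s^2\prod_{i=1}^d\frac{1-z_i^2}2,
\]
so $s\int(sv-f_s)^2\dd z\le s^5(2/15)^d$. By Lemma~\ref{lem:L2},
\[
  m_s^{-1}\,\E(A_s-\E A_s-S_s)^2\le s^23^{-d}+s^3(4/15)^d .
\]
The right-hand side tends to $0$, because $\beta_L\log3>2$ and
$\beta_L\log(15/4)>3$; the latter inequality is equivalent to
$e^2>7.2$. The variance formulas follow from the triangle inequality in
$L^2$, \eqref{eq:meanvar} and Lemma~\ref{lem:mean}.
\end{proof}

\subsection{Limit laws for the sum of products}

\begin{lemma}\label{lem:L}
If $\beta=\beta_L$ and $\vartheta_s\to\vartheta\in[-\infty,\infty]$,
then $S_s/\overline\sigma_s\wto N(0,\Phi(-\vartheta))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lind} with $h_s=sv$. Then $\xi_s$ has density
$3^dv^2$, so $-\log v(\xi_s)$ is distributed as $\Gamma_d/3$. Hence
$\log W_s$ is distributed as
\[
  \frac d2\log3-\frac12\log s-\frac{\Gamma_d}3
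  =\frac{\sqrt d}3\Bigl(\vartheta_s-\frac{\Gamma_d-d}{\sqrt d}\Bigr).
\]
By the central limit theorem, the hypothesis of that lemma holds with
$p=\Phi(-\vartheta)$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\beta_L<\beta\le\bsp$, then $S_s/b_s\wto Z_{\alpha_\beta}$. The
ratio $\sqrt{m_s}/b_s$ tends to $0$ if $\beta<\beta_c$ and to $\infty$
if $\beta>\beta_c$. If $\beta=\beta_c$, then
\begin{equation}\label{eq:window}
  \log\frac{\sqrt{m_s}}{b_s}
  =\frac{d-d_s^\star+o(1)}{\alpha_c\beta_c+o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\beta$ and $\rho_s=t_s^\star/d$. Cram\'er's theorem
\cite[Theorem~2.2.3]{DZ} states that
$d^{-1}\log\P\{\Gamma_d\le ud\}\to-\sI(u)$ for $u\in(0,1)$. As $\sI$ is
strictly decreasing there, $\rho_s\to r_\beta$.

By \eqref{eq:chf}, the characteristic exponent of $S_s/b_s$ is
$\int_0^\infty\phi(\theta u)\,\nu_s(\mathrm du)$, where $\nu_s$ is $s$
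times the law of $e^{t_s^\star-\Gamma_d}$. This measure has density
$\kappa_sk_s(u)$, with
\[
  \kappa_s=\frac{s\,(t_s^\star)^{d-1}e^{-t_s^\star}}{(d-1)!},\qquad
  k_s(u)=\Bigl(1-\frac{\log u}{t_s^\star}\Bigr)_+^{d-1}
  \le u^{-(d-1)/t_s^\star}.
\]
Since $(d-1)/t_s^\star\to1+\alpha\in(2,3)$, we have
$k_s(u)\to u^{-1-\alpha}$. Moreover, for some $\eps>0$ and all large
$s$, $k_s(u)$ is at most $u^{-3+\eps}$ on $(0,1]$ and at most
$u^{-2-\eps}$ on $(1,\infty)$. The definition of $t_s^\star$ says that
$\nu_s((1,\infty))=1$, so dominated convergence forces
$\kappa_s\to\alpha$. As $|\phi(u)|\le2\min\{u^2,|u|\}$, dominated
convergence also gives $S_s/b_s\wto Z_\alpha$.

Next, $\log(\sqrt{m_s}/b_s)=d(\rho_s-r_c)$. Since $r_\beta$ is strictly
increasing in $\beta$, this settles the case $\beta\ne\beta_c$. Let
$\beta=\beta_c$. Stirling's formula gives
$\kappa_s\sim se^{-d\sI(\rho_s)}/(r_c\sqrt{2\pi d})$, while
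$\kappa_s\to(1-r_c)/r_c$. Therefore
\[
  d\bigl(\sI(r_c)-\sI(\rho_s)\bigr)
  =\frac d{\beta_c}-\log s+\log\bigl((1-r_c)\sqrt{2\pi d}\,\bigr)+o(1)
  =\frac{d-d_s^\star}{\beta_c}+o(1).
\]
Since $\sI'(r_c)=-\alpha_c$, the mean value theorem shows that the
left-hand side equals $(\alpha_c+o(1))\,d(\rho_s-r_c)$. This proves
\eqref{eq:window}.
\end{proof}

\subsection{Proofs of the remaining assertions}

Here $\E N_s\sim m_s$ by Lemma~\ref{lem:mean}. By Lemma~\ref{lem:S},
$(A_s-\E A_s-S_s)/a_s\pto0$ whenever $\sqrt{m_s}=O(a_s)$. Also
$m_s=2^{-\ell_s}$ tends to infinity, except in
Theorem~\ref{thm:high}(ii) and~(iii).

\begin{proof}[Proof of Theorem~\ref{thm:low}\textup{(ii)}]
By \eqref{eq:ratio}, $m_s=o(\overline\sigma_s^2)$, and so
$\Var N_s\sim\overline\sigma_s^2$. Use Lemma~\ref{lem:L} and
Proposition~\ref{prop:transfer} with $a_s=\overline\sigma_s$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
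By Lemma~\ref{lem:stable}, the ratio $\sqrt{m_s}/b_s$ tends to $c=0$ in
(i), to $c=e^{x/(\alpha_c\beta_c)}$ in (ii), and to $\infty$ in (iii).
In the first two cases, apply Proposition~\ref{prop:transfer} with
$a_s=b_s$ and $Y=Z_{\alpha_\beta}$. In the third, $S_s/\sqrt{m_s}\pto0$
because $S_s/b_s$ is tight, and the proposition applies with
$a_s=\sqrt{m_s}$, $Y=0$ and $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
In (i), $\sqrt{m_s}/b_s\to\infty$, so the limit law follows as in the
last case above. The claims on $\Var N_s$ follow from Lemma~\ref{lem:S}
and \eqref{eq:ratio}. In (ii), $m_s\to2^{-x}$ and $\Var A_s=o(m_s)$ by
the same two statements. Thus $A_s\pto2^{-x}$, and Lemma~\ref{lem:cond}
gives the Poisson limit. In (iii), $\E N_s\le m_s\to0$.
\end{proof}

\section{De-Poissonization}
\label{sec:bin}

We now take $s=n$ and $d=d_n$. The symbols $N_n$, $K_n$, $A_n$,
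$\sigma_n$, $b_n$ and $m_n$ keep their Poisson meaning. The following
theorem comprises Theorem~10.2 and Corollary~10.3 of \cite{BIJM}, where
$\sigma_n^2$ is denoted by $V_{1,n}$.

\begin{theorem}\label{thm:bin}
Let $d_n/\log n\to\beta\in(0,\infty)$.
\begin{enumerate}
\item In each case of Theorem~\ref{thm:low}, the variable
$(\Nb-\E\Nb)/\sigma_n$ has the limit stated there.
\item If $\beta>\beta_L$, then $\E\Nb\sim m_n$, and
Theorems~\ref{thm:stable} and~\ref{thm:high}, apart from the assertions
involving $\Var N_s$, hold with $\Nb$ in place of $N_s$.
\end{enumerate}
\end{theorem}

Take independent uniform points $X_1,X_2,\dots$ in $Q_d$, and let $K(j)$
and $N(j)=j-K(j)$ be the numbers of Pareto and non-Pareto points among
the first $j$. With an independent $\Pi\sim\operatorname{Poisson}(n)$,
we may set $\eta_n=\{X_1,\dots,X_\Pi\}$. Then $N_n=N(\Pi)$,
$K_n=K(\Pi)$ and $\Nb=N(n)$.

\begin{lemma}\label{lem:coupling}
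We have $\E|N(\Pi)-N(n)|\le3m_n/\sqrt n$ and
$\E|K(\Pi)-K(n)|\le2e\sqrt{\E K_n}$.
\end{lemma}

\begin{proof}
Let $j\le l$. The difference $N(l)-N(j)$ is nonnegative, and is at most
the number of comparable pairs among $X_1,\dots,X_l$ that involve an
index greater than $j$. So its mean is at most $(l-j)(l+j)2^{-d}$. The
first bound follows from $\E|\Pi-n|\le\sqrt n$ and
\[
  \E\bigl[|\Pi-n|(\Pi+n)\bigr]\le\E(\Pi-n)^2+2n\,\E|\Pi-n|\le3n^{3/2}.
\]

For the second bound, we use the classical fact that $\E K(j)$ is
nondecreasing. Indeed, if the points are sorted by their last
coordinate, the probability that the $i$th one is Pareto does not depend
on the sample size $j\ge i$. Now $K(l)-K(j)$ is the number of Pareto
points gained minus the number lost, so the mean loss is at most the
mean gain. For $l\ge n$, this gives
\[
  \E|K(l)-K(j)|\le2(l-j)\int(1-|x|)^{l-1}\dd x
  \le2e(l-j)\int e^{-n|x|}\dd x=2e(l-j)\frac{\E K_n}n .
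\]
Take $\{j,l\}=\{n,\Pi\}$, and use $\E|\Pi-n|\le\sqrt n$ and
$\E K_n\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Suppose first that $\beta>12/7$. Then $m_n/n\to0$, so
Lemma~\ref{lem:coupling} gives
\begin{equation}\label{eq:err}
  \E|N_n-\Nb|=o\bigl(\min\{m_n,\sqrt{m_n}\}\bigr).
\end{equation}
For $\beta>\beta_L$, this gives $\E\Nb\sim m_n$. It also transfers the
limits in (ii), since each normalization $a_n$ there satisfies
$\sqrt{m_n}=O(a_n)$, and $m_n$ is bounded in
Theorem~\ref{thm:high}(ii) and~(iii). For $12/7<\beta\le\beta_L$, we
have $t_\beta=0$, so Lemma~\ref{lem:sigma} and \eqref{eq:ratio} give
$m_n=o(\sigma_n^2)$. Hence $\Var N_n=\E N_n+\sigma_n^2+R_n\sim\sigma_n^2$,
and \eqref{eq:err} transfers Theorem~\ref{thm:low}.

Now let $\beta\le12/7$. In the decomposition
$\Pi-n=(K_n+A_n-n)+(N_n-A_n)$, the first term is a function of $\sP_n$,
so the two terms are orthogonal by Lemma~\ref{lem:cond}. Thus
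$\E(K_n+A_n-n)^2=n-\E N_n=\E K_n$. Since $\Nb=n-K(n)$ and
$\E K_n+\E A_n=n$, Lemma~\ref{lem:coupling} yields
\[
  \E\bigl|(\Nb-\E\Nb)-(A_n-\E A_n)\bigr|\le(4e+1)\sqrt{\E K_n}.
\]
By Proposition~\ref{prop:clt}, it remains to show that
$\E K_n=o(\sigma_n^2)$. Put $\lambda=3/2-t_\beta\in(0,3/2]$ and
$q=\lambda(\lambda+\frac12)$, so that
$\sigma_n^2\ge n^{2\lambda+o(1)}q^{-d}$ by Lemma~\ref{lem:sigma}.

If $\lambda\le1/2$, then $e^{-w}\le w^{2\lambda-1}$ gives
$\E K_n\le n^{2\lambda}(2\lambda)^{-d}$, and the claim follows from
$2\lambda>q$. If $\lambda>1/2$, we use $\E K_n\le n$, and need
$2\lambda-\beta\log q>1$. For fixed $\lambda$, the left-hand side is
affine in $\beta$, so it suffices to check $\beta=0$ and $\beta=12/7$.
The first case is clear. In the second, the left-hand side decreases in
$\lambda\in(0,3/2]$ and equals $3-\frac{12}7\log3>1$ at $\lambda=3/2$.
\end{proof}

\begin{thebibliography}{99}

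\bibitem{BDHT}
Z.-D. Bai, L. Devroye, H.-K. Hwang and T.-H. Tsai,
Maxima in hypercubes,
\emph{Random Structures Algorithms} 27 (2005), 290--309.

\bibitem{BR}
N. Baldin and M. Rei\ss,
Unbiased estimation of the volume of a convex body,
\emph{Stochastic Process. Appl.} 126 (2016); arXiv:1502.05510.

\bibitem{BS}
O. Barndorff-Nielsen and M. Sobel,
On the distribution of the number of admissible points in a vector
random sample,
\emph{Theory Probab. Appl.} 11 (1966), 249--269.

\bibitem{BIJM}
C. Bhattacharjee, A. Ilienko, B. Jin and I. Molchanov,
From Gaussian to stable and back: Non-Pareto points in growing
dimension, arXiv:2611.01096 (2026).

\bibitem{BM}
C. Bhattacharjee and I. Molchanov,
Gaussian approximation for sums of region-stabilizing scores,
\emph{Electron. J. Probab.} 27 (2022).

\bibitem{Bu}
C. Buchta,
An identity relating moments of functionals of convex hulls,
\emph{Discrete Comput. Geom.} 33 (2005), 125--142.

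\bibitem{CM}
M. Cranston and S. Molchanov,
Limit laws for sums of products of exponentials of iid random variables,
\emph{Israel J. Math.} 148 (2005), 115--136.

\bibitem{DZ}
A. Dembo and O. Zeitouni,
\emph{Large Deviations Techniques and Applications}, 2nd ed.,
Springer, 1998.

\bibitem{IJ}
A. Ilienko and B. Jin,
Pareto points in growing dimensions, arXiv:2603.18698 (2026).

\bibitem{K}
Z. Kabluchko,
Limiting distributions for sums of independent random products,
arXiv:0904.4127 (2009).

\bibitem{LM1}
G. Last and I. Molchanov,
Poisson hulls, arXiv:2212.02150 (2022).

\bibitem{LM2}
G. Last and I. Molchanov,
Efron type identities for stopping sets and Poisson hulls,
arXiv:2608.06038 (2026).

\bibitem{LP}
G. Last and M. Penrose,
\emph{Lectures on the Poisson Process},
Cambridge University Press, 2017.

\bibitem{Z}
S. Zuyev,
Stopping sets: Gamma-type results and hitting properties,
\emph{Adv. Appl. Probab.} 31 (1999), 355--366.

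\end{thebibliography}

\end{document}
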